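\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[linktoc=all]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defe}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\bG}{\overline{G}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
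\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rank}{\mathrm{rank}}

\title{Rigid triples with regular monodromy and exceptional Galois groups in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every power $q$ of $2$, the finite simple groups $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$ and $E_7(q)$ are regular Galois groups over the maximal abelian extension of $\Q$. The realisations come from rigid triples containing a root element and a regular semisimple element. Rigidity is established by a point count which is uniform in the characteristic and uses no character tables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

\subsection{Overview}
Shafarevich conjectured that the absolute Galois group of $\Qab$ is a free profinite group. In particular, every finite group should be a Galois group over $\Qab$. For simple groups, the rigidity method has brought this within sight. Belyi \cite{Belyi} treated the classical groups, and the work of Malle \cite{Malle}, completed in \cite{MM}, covers the exceptional groups in odd characteristic. The alternating and sporadic groups are also known; see \cite[\S II.10]{MM}.

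The gap lies with the exceptional groups in characteristic $2$. There are results for groups of small rank, and for $E_6(2^{2m+1})$ and ${}^2E_6(2^{2m})$, in \cite[\S\S II.4--II.5]{MM}. To our knowledge, the families
\[
F_4(2^m),\qquad E_6(2^{2m}),\qquad {}^2E_6(2^{2m+1}),\qquad E_7(2^m)
\]
have remained open, as have $E_8(2^m)$ and the Suzuki and Ree groups. The later advances \cite{Yun,GM14,GLY} concern prime fields of good characteristic. In this paper we settle the four displayed families.

Our point count is related to an idea of Kamgarpour, Nam and Pusk\'as \cite{KNP}. If one puncture of a character variety carries a split regular semisimple class, then only the principal series contributes to the Frobenius formula, and the point count becomes a combination of character sums on the maximal torus. We use a similar expansion with non-negative coefficients that do not depend on the characteristic. In large characteristic, it controls the ramification of a family of zero-dimensional character varieties and forces each of them to be a single point. The expansion then transports this conclusion to characteristic $2$.

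\subsection{Definition of the triples}\label{ss:def}
Let $G$ be the split simply connected group of type $E_6$ or $E_7$, with roots numbered as in Bourbaki. Let $V$ be its module of highest weight $\omega_1$, respectively $\omega_7$. Let $C\subset G$ be the class of root elements, and let $d$ be the rank of $r-1$ on $V$ for $r\in C$.

Let $P=LU_P$ be the standard parabolic subgroup obtained by omitting the nodes $3$ and $5$, respectively the node $4$. The sum $\omega$ of the omitted fundamental coweights defines a grading $V=\bigoplus_{i=-3}^3V_i$. We single out two graded pieces $V'$ and $V''$ of dimension $d$. They are irreducible under $L$, and the table describes them as tensor products over its three simple factors.
\[
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
G&L&\dim C&\dim U_P&\dim V_i&d&V'&V''\\\hline
E_6&A_1A_2A_1&22&31&2,3,6,5,6,3,2&6&V_1=1\otimes3\otimes2&V_{-1}=2\otimes3\otimes1\\\hline
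E_7&A_2A_1A_3&34&53&4,6,12,12,12,6,4&12&V_1=3\otimes1\otimes4&V_0=1\otimes2\otimes6\\\hline
\end{array}
\]

\subsubsection{}
In type $E_6$, put $\Sigma:=Z(L)$. This is a torus, because the simple roots of $L$ span a direct summand of the weight lattice. In type $E_7$, put $\Sigma:=\{1\}$. An element $s\in\Sigma$ acts on $V'$ and $V''$ by scalars $a'(s)$ and $a''(s)$. Set
\[
D_s:=\bigcup_{g\in G}g\,sU_P\,g^{-1}.
\]

\begin{defe}
An element $x\in G$ is \emph{$s$-admissible} if neither $a'(s)$ nor $a''(s)$ is an eigenvalue of $x$ on $V$.
\end{defe}

\subsection{Rigidity}
Our first result holds in every positive characteristic. Write $Z$ for the centre of $G$.

\begin{thm}\label{t:rigid}
Let $k=\overline{\F}_p$ and $s\in\Sigma(k)$, and let $x\in G(k)$ be regular semisimple and $s$-admissible.
\begin{enumerate}
\item[(i)] The set $\{(r,b)\in C\times D_s\mid rb=x\}$ is non-empty, and the torus $C_G(x)/Z$ acts simply transitively on it.
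\item[(ii)] For each such pair, $\langle r,b\rangle$ lies in no proper parabolic subgroup and has centraliser $Z$.
\end{enumerate}
\end{thm}

Part (ii) is proved in \S\ref{s:geometry}. Part (i) is the content of \S\ref{s:count} and \S\ref{s:evaluate}.

\subsection{Applications to the inverse Galois problem}
A finite group is \emph{regular over} a field $K$ if it is the Galois group of an extension of $K(X)$ in which $K$ is algebraically closed.

\begin{thm}\label{t:Galois}
Let $q$ be a power of $2$. Each of the simple groups $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$ and $E_7(q)$ is regular over some cyclotomic field. In particular, each is a Galois group over $\Qab$.
\end{thm}

The proof is given in \S\ref{s:Galois}. Adding the results for classical groups and for odd characteristic collected in \cite[\S II.10]{MM}, we obtain:

\begin{cor}
Every finite simple group of Lie type of twisted rank at least $3$ is regular over $\Qab$, with the possible exception of the groups $E_8(2^m)$.
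\end{cor}

\subsubsection{Remarks}
\begin{enumerate}
\item We do not treat $E_8(2^m)$ or the Suzuki and Ree groups. Thus the problem for all finite simple groups is not settled here.
\item Theorem \ref{t:rigid} is an exceptional analogue of Belyi's triples in $\GL_n$, with a root element in place of a pseudo-reflection. Our choice of $P$ comes from physics. The corresponding triples of nilpotent orbits appear as ``free-field fixtures'' in the work of Chacaltana, Distler, Tachikawa, Trimm and Zhu \cite{CDTa,CDTr,CDTZ}. No result of those papers is used in the proofs.
\item The expansion in \S\ref{s:count} is a counting form of Deodhar's decomposition \cite{Deodhar}, which Mellit \cite{Mellit} applied to $\GL_n$-character varieties. The rank comparison in \S\ref{ss:irr} is in the spirit of Scott's inequality \cite{Scott}. Proving generation through the overgroups of a cyclic torus follows \cite{Malle}, and relies on the classification of finite simple groups.
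\end{enumerate}

\subsection{Notation}
We fix a pinning of $G$ over $\Z$, with maximal torus $T$, Borel subgroup $B=TU$, Weyl group $W$ and root homomorphisms $x_\beta$. The rank is $\ell$, the highest root is $\theta$, and roots have squared length $2$. We write $\bG$ for the adjoint group, and $\fg$ and $\fl$ for the Lie algebras of $G$ and $L$. The Steinberg map is $\kappa:G\to T/W\simeq\mathbb{A}^\ell$. The $s$-admissible elements form the preimage of an open subset $\Omega_s\subset T/W$.

\section{Geometry of the factorisation varieties}\label{s:geometry}
In this section we study, over an algebraically closed field $k$, the variety
\[
\bY_s:=\{(r,gP,b)\in C\times G/P\times G\mid b\in g\,sU_P\,g^{-1}\}
\]
and the product map $m:\bY_s\to G$, $m(r,gP,b)=rb$. The variety $\bY_s$ is smooth and irreducible, and the table gives
\[
\dim\bY_s=\dim C+2\dim U_P=\dim G+\ell.
\]
Let $\bY_s^\circ$ be the open subset on which $rb$ is $s$-admissible. Two standard facts will be used repeatedly.
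\begin{enumerate}
\item[(F1)] A subgroup which normalises a non-trivial unipotent subgroup lies in a proper parabolic subgroup (Borel--Tits \cite{BT}).
\item[(F2)] If $r\in C$ is centralised by a subgroup $A\subseteq T$, then $r$ is $C_G(A)^\circ$-conjugate to $x_\beta(1)$ for a root $\beta$ trivial on $A$.
\end{enumerate}
For (F2), note that $r$ lies in a unique root subgroup. The root subgroups form a partial flag variety, and each $C_G(A)^\circ$-orbit of $A$-fixed points on it contains a $T$-fixed point.

\subsection{Irreducibility}\label{ss:irr}

\begin{prop}\label{p:irr}
If $(r,gP,b)\in\bY_s^\circ$, then $\langle r,b\rangle$ lies in no proper parabolic subgroup.
\end{prop}

\begin{proof}
Suppose it lies in the parabolic subgroup attached to a cocharacter $\lambda\neq0$. Conjugate by $\lambda(z)$ and let $z\to0$. The limit exists in $(C\cup\{1\})\times G/P\times G$, and $\kappa(rb)$ does not change. In the limit $r\neq1$, because $a'(s)$ is an eigenvalue of $b$ but not of $rb$. We may therefore assume that $\lambda$ fixes our point and, after conjugation, that $gP=P$ and $\lambda$ is a cocharacter of $T$.

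Let $V^j$ be a weight space of $\lambda$, and put $a=a'(s)$. The operator $b-a$ maps $V_{\geq1}\cap V^j$ into $V_{\geq2}\cap V^j$. By admissibility, $\ker(b-a)\cap\ker(r-1)=0$. Hence
\[
\dim(V'\cap V^j)\leq\dim\ker(b-a\,|\,V^j)\leq\rank(r-1\,|\,V^j).
\]
Both outer terms add up to $d$ as $j$ varies, so equality holds for every $j$. The same argument applies to $V''$. Thus $\lambda$ has the same multiset of weights on $V'$, on $V''$, and on the image of $r-1$.

By (F2), the last multiset can be computed for $r=x_\beta(1)$ with $\langle\beta,\lambda\rangle=0$. The roots orthogonal to $\beta$ form a system of type $A_5$, respectively $D_6$, and the image of $r-1$ is its natural module. So the weights have sum $0$, and their squares have sum $\frac d6|\lambda|^2$.

Write $\lambda=\lambda_0+\lambda_1+\lambda_2+\lambda_3$, where $\lambda_0$ is central in $L$ and the other terms belong to the three simple factors. The weights on $V'$ and on $V''$ have sum $0$, which forces $\lambda_0=0$. In type $E_7$ this is because $V'$ has degree $1$. In type $E_6$ it is because $(\omega_3^\vee,\omega_5^\vee)$ acts on $V'$ and $V''$ by the independent vectors $(\frac23,\frac13)$ and $(-\frac13,-\frac23)$. The sums of squares on $V'$ and $V''$ now give
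\[
\begin{array}{lll}
E_6:&2|\lambda_2|^2+3|\lambda_3|^2=|\lambda|^2,&3|\lambda_1|^2+2|\lambda_2|^2=|\lambda|^2,\\[2pt]
E_7:&4|\lambda_1|^2+3|\lambda_3|^2=2|\lambda|^2,\quad&6|\lambda_2|^2+4|\lambda_3|^2=2|\lambda|^2.
\end{array}
\]
In type $E_6$, adding the equations yields $3|\lambda|^2\leq2|\lambda|^2$. In type $E_7$, three times the first plus twice the second yields $12|\lambda|^2\leq10|\lambda|^2$. Hence $\lambda=0$, a contradiction.
\end{proof}

\subsection{Free action}

\begin{prop}\label{p:free}
If $(r,gP,b)\in\bY_s^\circ$, then the centraliser of $\Gamma=\langle r,b\rangle$ in $G(k)$ is $Z(k)$.
\end{prop}

\begin{proof}
By (F1) and Proposition \ref{p:irr}, the centraliser has no non-trivial unipotent element. Suppose it contains a non-central semisimple element $h$. Then $\Gamma$ lies in the connected group $H=C_G(h)$, which is semisimple by Proposition \ref{p:irr}. By (F2), $r$ lies in one simple factor of $H$. If there were another factor, then $r$ would centralise it and $b$ would normalise one of its Borel subgroups, contradicting (F1).

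So $H$ is simple. By the Borel--de Siebenthal list, $G$ has type $E_7$, the characteristic is not $2$, and $H=\SL_8/\mu_2$. Here $V=\Lambda^2k^8\oplus(\Lambda^2k^8)^*$, the element $r$ is a transvection, and $b$ is unipotent. By (F1), $r$ and $b$ have no common fixed vector in $k^8$, so $b$ is a single Jordan block. Its fixed space on $k^8\otimes k^8$ then has dimension $8$. By semicontinuity from characteristic $0$, at least $4$ of these dimensions lie in $\mathrm{Sym}^2k^8$. Therefore $\dim\ker(b-1\,|\,V)\leq8$. But $b\in D_1$ implies $\dim\ker(b-1\,|\,V)\geq\dim V'=12$.
\end{proof}

Propositions \ref{p:irr} and \ref{p:free} prove Theorem \ref{t:rigid}(ii).

\subsection{Non-emptiness}

\begin{prop}\label{p:dominant}
Over $\mathbb{C}$, and hence in all sufficiently large characteristics, the map $\kappa\circ m:\bY_1\to T/W$ is dominant.
\end{prop}

The proof rests on a computation with the minimal nilpotent orbit $\mathcal{O}\subset\fg$.

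\begin{lem}\label{l:stab}
Over $\mathbb{C}$, some point of $\mathcal{O}$ has finite stabiliser in $L$.
\end{lem}

\begin{proof}
Let $e=e_{-\theta}$, and let $\fn=\fg/(\fl+\fg_e)$ be the normal space to $L\cdot e$ in $\mathcal{O}$. By semicontinuity on the deformation to the normal cone, it suffices to find a vector in $\fn$ with finite stabiliser in $L_e$.

The space $\fn$ is the sum of the root spaces $\fg_\gamma$ with $\langle\gamma,\theta^\vee\rangle>0$ and $\gamma$ not a root of $L$. It is graded by $\omega$. Its top piece is a three-dimensional module for the factor $A_2$, and contains $e_\theta$. A generic vector of this piece is $L_e$-conjugate to a multiple of $e_\theta$. The stabiliser of $e_\theta$ in $L_e$ is, up to finite index, a Levi subgroup $M$ of the group of type $A_5$, respectively $D_6$, orthogonal to $\theta$. Let $\fn'$ be the sum of the other graded pieces. It is obtained from $\Lambda^3\mathbb{C}^6$, respectively a half-spin module, by deleting the top and bottom pieces. We must show that $M$ has finite generic stabiliser on $\fn'$.

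\emph{Type $E_6$.} Here $M=S(\GL(A_1)\times\GL(A_2)\times\GL(A_3))$ for three planes $A_i$, and
\[
\fn'=A_1\otimes(\Lambda^2A_2\oplus\Lambda^2A_3)\ \oplus\ A_3\otimes(\Lambda^2A_1\oplus\Lambda^2A_2)\ \oplus\ A_1\otimes A_2\otimes A_3.
\]
The first two components of a generic vector give bases of $A_1$ and $A_3$ in which its stabiliser is diagonal. The last component then consists of four generic vectors of $A_2$, which must be eigenvectors. So an element of the stabiliser is scalar on $A_2$ and, since it fixes these four vectors, also on $A_1$ and $A_3$. The scalars satisfy $c_1c_2^2=c_1c_3^2=c_3c_1^2=c_3c_2^2=1$, which has finitely many solutions.

\emph{Type $E_7$.} Here $M$ is isogenous to $\SL(A_1)\times\SL(A_2)\times\GL(E)$, with $\dim A_i=2$ and $\dim E=4$, and
\[
\fn'=\Hom(A_1,E)\ \oplus\ \Hom(E,A_1)\ \oplus\ A_2\otimes\Lambda^2E\otimes(\det E)^{-1/2}.
\]
Generic vectors in the first two summands split $E$ as $A_1\oplus E'$. They reduce $M$ to $\Gm\times\SL(A_2)\times\GL(E')$, where $\Gm$ is a maximal torus of $\SL(A_1)$. With $c=(\det E')^{1/2}$, the last summand becomes
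\[
A_2\otimes(c\oplus c^{-1})\ \oplus\ A_2\otimes A_1\otimes E'\otimes c^{-1}.
\]
A generic vector of the first part forces the $\SL(A_2)$-component to be diagonal, with entries $c^{\pm1}$. The second part consists of four generic vectors of $E'$, so the $\GL(E')$-component is scalar. Finally, the coordinate $z$ of $\Gm$ satisfies $z^{\pm1}c^{\pm1}=\pm1$, which again has finitely many solutions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dominant}]
The cokernel of the differential of the projection $\mathrm{pr}:\mathcal{O}\to\fl$ at $e$ is dual to $\fl\cap\fg_e$. By the lemma, $\mathrm{pr}$ is a submersion at some point. For small $\epsilon$, write $r=\exp(\epsilon e)$ as $ulv$, with $u\in U_P$, $l\in L$ and $v$ in the opposite unipotent radical $U_P^-$. Then $l=\exp(\epsilon\,\mathrm{pr}(e)+O(\epsilon^2))$, so the rational map $C\dashrightarrow L$, $r\mapsto l$, is dominant. In both types $P$ is conjugate to its opposite. Hence $b=v^{-1}$ lies in $D_1$, and $\kappa(rb)=\kappa(ul)=\kappa(l)$.
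\end{proof}

\subsection{Smoothness}

\begin{prop}\label{p:etale}
Suppose $k$ has characteristic $p>3$. Then $m$ takes regular values on $\bY_s^\circ$. Moreover, $\bY_s^\circ$ is a $\bG$-torsor over an affine variety $\bM_s$, and $\kappa\circ m$ induces an \'etale map $\bM_s\to\Omega_s$.
\end{prop}

\begin{proof}
The prime $p$ is very good, so $\fg$ has a non-degenerate invariant form and centralisers are smooth \cite{BMRT}. By Proposition \ref{p:free}, $r$ and $b$ therefore have no common non-zero fixed vector in $\fg$. The image of $dm$ contains $(1-\Ad_r)\fg+\Ad_r(1-\Ad_b)\fg$, whose orthogonal complement consists of such vectors. Thus $m$ is smooth on $\bY_s^\circ$, of relative dimension $\ell$; compare \cite[\S2]{KNP}. As $C_G(x)/Z$ acts freely on $m^{-1}(x)$, every value $x$ is regular. The map $\kappa$ is smooth at regular elements \cite{Steinberg}. So $\kappa\circ m$ is smooth, and its fibres are finite unions of free $\bG$-orbits.

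Now consider the projection from $\bY_s^\circ$ to the affine variety of pairs $(r,b)\in(C\cup\{1\})\times G$ with $rb$ admissible. It is proper, since no element of $D_s$ is $s$-admissible. It is quasi-finite by the previous paragraph and Proposition \ref{p:free}. Hence $\bY_s^\circ$ is affine. A free action of a reductive group on an affine variety makes it a torsor over the GIT quotient \cite[Propositions 0.8 and 0.9]{GIT}. The map $\bM_s\to\Omega_s$ is then smooth of relative dimension $0$.
\end{proof}

\section{Factorisation varieties over finite fields}\label{s:count}
In this section $q$ is any prime power. For $s\in\Sigma(\Fq)$ and $t\in T(\Fq)$, we expand the number
\[
N_q(s,t):=|\{y\in\bY_s(\Fq)\mid m(y)\in tU\}|
\]
as a sum of counts on tori.

\subsection{Recollections on the principal series}
Consider the central elements
\[
z_1:=\sum_{r\in C(\Fq)}r,\qquad z_2:=\sum_{g\in G(\Fq)/P(\Fq)}\ \sum_{u\in U_P(\Fq)}g\,su\,g^{-1}
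\]
of the group algebra of $G(\Fq)$. For regular $t$, the Frobenius formula reads
\[
N_q(s,t)=\frac{|U(\Fq)|}{|G(\Fq)|}\sum_{\chi}\frac{\chi(z_1)\chi(z_2)\chi(t^{-1})}{\chi(1)}.
\]
As in \cite[\S3]{KNP}, only principal series characters contribute. These are the characters not killed by the averaging idempotent $\be$ of $U(\Fq)$. We therefore compute in the Yokonuma--Hecke algebra $\be\,\mathbb{C}[G(\Fq)]\,\be$, where no regularity assumption on $t$ is needed.

\subsubsection{}
This algebra has the basis $[n]:=\be n\be$, with $n\in N_G(T)(\Fq)$. By the Bruhat decomposition, $N_q(s,t)$ is the coefficient of $[t]$ in $\be z_1z_2\be$. We have $[n][n']=[nn']$ whenever the lengths of $n$ and $n'$ add. Let $n_\beta\in N_G(T)(\Z)$ be the standard lift of the reflection in $\beta$. A computation in $\SL_2$ gives
\begin{equation}\label{eq:SL2}
\sum_{c\in\Fq^\times}\be\,x_{\beta}(c)\,\be=\sum_{c\in\Fq^\times}[\beta^\vee(c)n_\beta]\qquad(\beta<0).
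\end{equation}
Hence, for a simple root $\alpha$,
\begin{equation}\label{eq:quad}
[n_\alpha^{-1}][n_\alpha]=q^{-1}\Big([1]+\sum_{c\in\Fq^\times}[\alpha^\vee(c)n_\alpha]\Big).
\end{equation}

\subsection{Point count}

\begin{prop}\label{p:expansion}
There is a finite set $J$ and, for each $j\in J$, an integer $d_j$, a homomorphism $\varphi_j:\Gm^{a_j}\to T$, and elements $\epsilon_j\in T(\Z)$ and $w_j\in W$, all independent of $q$, such that
\[
N_q(s,t)=\sum_{j\in J}q^{d_j}\,\big|\{z\in(\Fq^\times)^{a_j}\mid \epsilon_j\,w_j(s)\,\varphi_j(z)=t\}\big|.
\]
\end{prop}

\begin{proof}
Call an expression \emph{elementary} if it has the form $q^{i}\sum_{z\in(\Fq^\times)^a}[\varphi(z)n]$, where $i\in\Z$, the homomorphism $\varphi:\Gm^a\to T$ and $n\in N_G(T)(\Z)$ do not depend on $q$.

Each $U(\Fq)$-orbit of root subgroups contains exactly one of the groups $x_\beta(\Fq)$, and is a Bruhat cell. For $\beta>0$ we have $\be x_\beta(c)\be=[1]$. Together with \eqref{eq:SL2}, this shows that $\be z_1\be$ is a sum of elementary expressions.

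Next, decompose $G/P$ into Bruhat cells. For a minimal coset representative $w$, let $l(w)$ be its length and $\dot w$ the product of the $n_\alpha$ along a reduced word. Since $\dot w(U\cap L)\dot w^{-1}\subseteq U$, we obtain
\[
\be z_2\be=q^{\dim U_P}\sum_wq^{l(w)}\,[w(s)]\,[\dot w]\,[\dot w^{-1}].
\]
The element $\be z_1\be$ is central, so $[w(s)]$ may be moved to its left. It remains to multiply elementary expressions on the right by factors $[n_\alpha^{\pm1}]$. If the length goes up, the product is elementary. If it goes down, \eqref{eq:quad} writes the product as a sum of two elementary expressions. Taking the coefficient of $[t]$ finishes the proof.
\end{proof}

\subsubsection{}
Let $J_+$ be the set of $j$ for which $\varphi_j$ is surjective. For such $j$, the map $\varphi_j$ is the projection onto a direct factor $T_j$ followed by an isogeny $\psi_j:T_j\to T$. Let $\delta_j$ be the degree of $\psi_j$, and put
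\[
f_j(q):=\frac{q^{d_j}(q-1)^{a_j-\ell}}{|B(\Fq)|}>0,\qquad t_j:=\epsilon_j^{-1}w_j(s)^{-1}t.
\]
The proposition then takes the form
\begin{equation}\label{eq:main}
\frac{N_q(s,t)}{|B(\Fq)|}=\sum_{j\in J_+}f_j(q)\,|\psi_j^{-1}(t_j)(\Fq)|+R_q(s,t),\qquad R_q(s,t)\geq0.
\end{equation}
For fixed $s$, the remainder $R_q(s,t)$ vanishes for all $q$ when $t$ is outside a proper closed subset of $T$. We call such $t$ \emph{generic}. Proposition \ref{p:dominant} implies that $J_+$ is non-empty.

\section{Evaluation of the count}\label{s:evaluate}
We now determine $N_q(s,t)$ for admissible $t$ and deduce Theorem \ref{t:rigid}(i).

\subsection{Large characteristic}
Let $\nu:=\prod_{j\in J_+}\delta_j$. Fix a prime $p>3$ not dividing $\nu$, and fix $s\in\Sigma(\overline{\F}_p)$. Let $q$ range over the powers of $p$ with $s\in\Sigma(\Fq)$. Write $\bM_{s,t}$ for the fibre of $\bM_s\to\Omega_s$ over $\kappa(t)$.

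\begin{lem}\label{l:fibre}
If $t\in T(\Fq)$ is $s$-admissible, then $N_q(s,t)=|B(\Fq)|\,|\bM_{s,t}(\Fq)|$.
\end{lem}

\begin{proof}
By Lang's theorem, $\bY_s^\circ$ has $|G(\Fq)|\,|\bM_{s,t}(\Fq)|$ rational points over $\kappa(t)$. For each such point $y$, the element $m(y)$ is regular. It therefore lies in exactly one Borel subgroup in whose Cartan quotient it has image $t$. Counting pairs consisting of $y$ and this Borel subgroup gives $|(G/B)(\Fq)|\,N_q(s,t)$.
\end{proof}

\subsubsection{The degree}
Since $J_+\neq\emptyset$, the variety $\bM_s$ is non-empty. It is geometrically irreducible because $\bY_s$ is. Let $\delta$ be its generic degree over $\Omega_s$. Choose a generic admissible $t$ with $\delta$ points in its fibre. Over all extensions of some finite field, these points and the points of every $\psi_j^{-1}(t_j)$ are rational. So \eqref{eq:main} and Lemma \ref{l:fibre} give
\begin{equation}\label{eq:degree}
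\sum_{j\in J_+}f_j(q)\,\delta_j=\delta
\end{equation}
for infinitely many $q$, hence identically in $q$. In particular, $\delta$ depends neither on $p$ nor on $s$.

\begin{prop}\label{p:iso}
If moreover $p>\delta$, then $\bM_s\to\Omega_s$ is an isomorphism.
\end{prop}

\begin{proof}
Enlarge $\Fq$ so that it contains the $\nu$-th roots of unity and every $\epsilon_jw_j(s)$ is a $\nu$-th power in $T(\Fq)$. These properties persist in all extensions. If $t=\tau^\nu$ is admissible and $\tau\in T(\Fq)$, then each $\psi_j^{-1}(t_j)$ has $\delta_j$ rational points. By \eqref{eq:main} and \eqref{eq:degree},
\[
|\bM_{s,t}(\Fq)|\geq\delta.
\]
On the other hand, $\bM_s\to\Omega_s$ is \'etale and separated, so no geometric fibre has more than $\delta$ points. Every geometric point of $\Omega_s$ has the form $\kappa(\tau^\nu)$. Thus all fibres have exactly $\delta$ points, and the map is finite. Its pullback along $\tau\mapsto\kappa(\tau^\nu)$ splits completely over every closed point. By Chebotarev's theorem, this pullback is a trivial cover.

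The complement of $\Omega_s$ in $T/W$ is the image of the divisors $\{\mu(t)=a\}$, where $\mu$ is a weight of $V$ and $a\in\{a'(s),a''(s)\}$. No weight of $V$ is proportional to a root. So a general point of such a divisor is regular, and $T\to T/W$ is \'etale there. The $\nu$-th power map of $T$ is \'etale too. It follows that $\bM_s\to\Omega_s$ is unramified along each boundary divisor.

By purity of the branch locus, it extends to a connected finite \'etale cover of $\mathbb{A}^\ell$ over $\overline{\F}_p$. This cover has degree $\delta<p$, so its Galois closure has degree prime to $p$. Affine space has no non-trivial connected Galois cover of such degree. Hence $\delta=1$.
\end{proof}

\subsection{Arbitrary characteristic}

\begin{thm}\label{t:count}
For every prime power $q$, every $s\in\Sigma(\Fq)$ and every $s$-admissible $t\in T(\Fq)$, we have $N_q(s,t)=|B(\Fq)|$.
\end{thm}

\begin{proof}
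In large characteristic, this is Lemma \ref{l:fibre} combined with Proposition \ref{p:iso}. We extract from this case three statements about the data of Proposition \ref{p:expansion}.

First, compare \eqref{eq:main} with \eqref{eq:degree}, in which now $\delta=1$. For every generic admissible $t\in T(\Fq)$, each $\psi_j^{-1}(t_j)$ must have $\delta_j$ rational points. There are $q^\ell+O(q^{\ell-1})$ such $t$, while $|T_j(\Fq)|=(q-1)^\ell$. Hence every $\psi_j$ is an isomorphism.

Second, \eqref{eq:degree} now says that $\sum_{j\in J_+}f_j=1$ as a rational function.

Third, it follows that $R_q(s,t)=0$ for all admissible $t$ in large characteristic. So for $j\notin J_+$, the function
\[
(z,s)\longmapsto\det\big(t-a'(s)\,|\,V\big)\det\big(t-a''(s)\,|\,V\big),\qquad t=\epsilon_jw_j(s)\varphi_j(z),
\]
vanishes on all points of $\Gm^{a_j}\times\Sigma$ over finite fields of large characteristic. It is a Laurent polynomial with integer coefficients, so it is zero.

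None of the three statements involves the characteristic. Substituting them into \eqref{eq:main} proves the theorem for all $q$.
\end{proof}

\subsection{Proof of Theorem \ref{t:rigid}(i)}
We may assume $x=t\in T(\Fq)$ and $s\in\Sigma(\Fq)$. As $t$ is regular, $U(\Fq)$ acts simply transitively on $tU(\Fq)$ by conjugation. By Theorem \ref{t:count}, $m^{-1}(t)$ has $(q-1)^\ell$ rational points. The group $(T/Z)(\Fq)$ has the same order and acts freely by Proposition \ref{p:free}, so it acts transitively. Letting $q$ grow, we find that $(T/Z)(k)$ is transitive on $m^{-1}(t)$. It is therefore transitive on the factorisations $t=rb$, and it acts freely on them by Proposition \ref{p:free}. \qed

\section{Galois realisations}\label{s:Galois}
This section proves Theorem \ref{t:Galois}. Throughout, $k=\overline{\F}_2$, the number $q$ is a power of $2$, and $S$ is one of the four simple groups in the theorem. We write $E_6^+=E_6$ and $E_6^-={}^2E_6$. The Frobenius endomorphism defining $S$ is $F$, and $\sigma$ is the pinned graph automorphism of $E_6$. Note that $\sigma$ preserves $P$ and $L$.

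\subsection{Recollections on overgroups of tori}

\begin{thm}\label{t:overgroups}
The group $S$ has a cyclic subgroup $T_0$, the intersection of $S$ with a maximal torus, of the order shown below. Every maximal subgroup of $S$ containing $T_0$ is the normaliser of an $F$-stable connected reductive subgroup $H$ of maximal rank, and contains $H\cap S$ with the index shown.
\[
\begin{array}{|c|c|c|c|}\hline
S&|T_0|&\text{type of }H&\text{index}\\\hline
F_4(q),\ q>2&q^4-q^2+1&D_4\text{ or }\widetilde D_4&3\\\hline
F_4(2)&17&B_4\text{ or }C_4&1\\\hline
E_6^\varepsilon(q)&(q^6+\varepsilon q^3+1)/(3,q-\varepsilon)&A_2^3&3\\\hline
E_7(q)&(q+1)(q^6-q^3+1)&E_6T_1&2\\\hline
\end{array}
\]
Here $D_4$ and $\widetilde D_4$ are generated by the long and the short root subgroups, respectively. In the third row, $F$ permutes the three factors of $H$ cyclically.
\end{thm}

\begin{proof}
See Weigel \cite[\S4]{Weigel} and Guralnick--Malle \cite[Table 6]{GM12}. For $F_4(2)$ and $E_7(2)$, see also the complete lists of maximal subgroups in \cite{NW} and \cite{BBR}.
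\end{proof}

\subsection{Choice of the classes}
In each case we specify a finite group $\cG$, an element $x\in\cG$, and a parameter $s$ such that $D_s$ is $F$-stable. We check that $x$ is regular semisimple and $s$-admissible. The image of $\cG$ in $\bG$ is denoted by $\overline{\cG}$.

\subsubsection{The case $S=E_7(q)$}
Take $\cG=G^F=S$ and $s=1$, and let $x$ generate $T_0$. The ambient maximal torus is twisted by a Coxeter element $w$. Let $X$ be its character lattice. A character is trivial on $T_0$ exactly when it lies in $(qw-1)X$. Since $w$ has no fixed vector,
\[
|(qw-1)\lambda|>(q-1)|\lambda|\geq|\lambda|\qquad(\lambda\neq0).
\]
So no shortest non-zero vector of $X$ is trivial on $x$. For the weight lattice, this says that $x$ is admissible. The map $G(k)\to\bG(k)$ is bijective, so we may also take $X$ to be the root lattice. Hence $x$ is regular.

\subsubsection{The case $S=E_6^\varepsilon(q)$}\label{sss:E6}
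Let $\hG=(G\times\Gm)/\mu_3$, with $\Gm$ acting on $V$ by scalars and $\sigma$ acting on $\Gm$ by inversion. Take $\cG=\hG^F$. Then $\overline{\cG}=\bG^F$ contains $S$ with index $(3,q-\varepsilon)$. The maximal torus of $\bG$ containing $T_0$ is twisted by an element $w$ with characteristic polynomial $X^6+\varepsilon X^3+1$. Its group of $F$-fixed points is cyclic of order $q^6+\varepsilon q^3+1$. Let $x\in\cG$ lift a generator.

Let $\widehat L=L\cdot\Gm$. The kernel $Z(L)$ of $Z(\widehat L)\to\hG/G$ is connected. By Lang's theorem, there is $s\in Z(\widehat L)^F$ with the same image as $x$ in $\hG/G$. Dividing $s$ and $x$ by a common central element puts us in the setting of \S\ref{ss:def}, so Theorem \ref{t:rigid} applies in $\hG$.

The roots trivial on $x$ form a $w$-stable subsystem, and $w$ is irreducible over $\Q$. If this subsystem were non-empty, it would have full rank, and the image of $x$ in $\bG$ would have order at most $4$. Thus $x$ is regular.

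The scalars $a'(s)$ and $a''(s)$ lie in $\F_{q^2}$. If one of them were an eigenvalue of $x$, its eigenspace would be $F^2$-stable. It would then contain the weight spaces of a $\langle w^2\rangle$-orbit, which consists of nine weights. Two distinct weights of $V$ either differ by a root or have inner product $-\frac23$. The weights have squared length $\frac43$, so at most three can pairwise have this inner product. This contradicts the regularity of $x$. Hence $x$ is admissible.

\subsubsection{The case $S=F_4(q)$}\label{sss:F4}
Let $G$ be of type $E_6$, so that $G^\sigma\simeq\bG^\sigma$ is of type $F_4$. Take $\cG=(G^\sigma)^F=S$, and let $x$ generate $T_0$. The argument of \S\ref{sss:E6} shows that $x$ is regular in $F_4$. The roots of $G$ restrict to roots of $F_4$, so $x$ is regular in $G$.

The coweight $\omega$ is a $\sigma$-fixed cocharacter of $\Sigma$. Put $s=\omega(z)$, where $z\in\Fq^\times\setminus\{1\}$ if $q>2$, and $z$ has order $3$ if $q=2$. Then $a'(s)=z$ and $a''(s)=z^{-1}$. The order of $z$ is prime to that of $x$, so $x$ is admissible. The set $D_s$ is $\sigma$-stable, and it is clearly $F$-stable for $q>2$.

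Suppose $q=2$. Then $C_G(s)$ has type $A_2^3$, and $U_P\cap C_G(s)$ is the product of the unipotent radicals of maximal parabolic subgroups in two of the factors. Every element of $sU_P$ is conjugate to $su$ with $u\in U_P\cap C_G(s)$. Thus $D_s$ consists of the conjugates of the elements $su$, where $u$ is a transvection or trivial in each of these two factors. In particular,
\begin{equation}\label{eq:order6}
b^6=1\qquad\text{for all }b\in D_s.
\end{equation}
The same description holds with $P$ replaced by its opposite. The longest element of $W$ inverts $s$ and sends $P$ to its opposite. Hence $D_s=D_{s^{-1}}=F(D_s)$.

\subsection{Rational factorisations}

\begin{lem}\label{l:rational}
There is a pair $(r,b)\in C\times D_s$ of elements of $\cG$ with $rb=x$. Any two such pairs are conjugate under $\cG$.
\end{lem}

\begin{proof}
By Theorem \ref{t:rigid}, the set $\Xi$ of all factorisations is a torsor under the torus $A=C_G(x)/Z$. It is $F$-stable. By Lang's theorem, $\Xi^F$ is non-empty, and it is a torsor under $A^F\subseteq\bG^F$. This settles types $E_6$ and $E_7$.

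In type $F_4$, the involution $\sigma$ also acts on $\Xi$ and $A$. Squaring is bijective on $A(k)$. For $\xi\in\Xi$, write $\sigma(\xi)=a\xi$. Then $\sigma(a)=a^{-1}$, so $a^{1/2}\xi$ is fixed by $\sigma$. Thus $\Xi^\sigma$ is a torsor under $A^\sigma$. This group is connected, being the image of $a\mapsto a\sigma(a)$. Now apply Lang's theorem to $\Xi^\sigma$.
\end{proof}

\subsection{Generation}

\begin{prop}\label{p:generate}
For $(r,b)$ as in Lemma \ref{l:rational}, the group $\Gamma=\langle r,b\rangle=\langle r,x\rangle$ maps onto $\overline{\cG}$.
\end{prop}

\begin{proof}
The image of $x$ generates $\overline{\cG}/S$. So it suffices to show that the involution $r$ and the subgroup $T_0$ generate $S$. If not, they normalise one of the groups $H$ of Theorem \ref{t:overgroups}.

\emph{Type $E_7$.} An element of $N_G(H)\setminus H$ interchanges two complementary $28$-dimensional subspaces of $V$. Since $r-1$ has rank $12$, we have $r\in H$. Also $x\in H$, as $x$ has odd order. So $\Gamma$ lies in a proper Levi subgroup, contradicting Theorem \ref{t:rigid}(ii).

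\emph{Type $E_6$.} The index is odd, so $r\in H$. The group $H$ is the connected centraliser of a semisimple element. By (F2), $r$ lies in one of its three factors. This is impossible, because $F$ fixes $r$ and permutes the factors cyclically.

\emph{Type $F_4$.} Both $r$ and $x$ have order prime to $3$, so $\Gamma\subseteq H$. The subgroups $D_4\subset B_4$ lie in a Levi subgroup of type $D_5$ in $G$, and are excluded by Theorem \ref{t:rigid}(ii). There remain $\widetilde D_4=\Omega_8$ and its overgroup $C_4=\Sp_8$.

The restriction of $V$ to $\Sp_8$ has as a composition factor the $26$-dimensional composition factor of $\Lambda^2k^8$. Suppose $r$ has $i$ Jordan blocks of size $2$ on $k^8$, where $1\leq i\leq4$. Then $r-1$ has rank $i(7-i)$ on $\Lambda^2k^8$, hence rank at least $i(7-i)-2$ on $V$. Since $d=6$, we get $i=1$. So $r$ is a transvection, which excludes $\Omega_8$.

Finally, let $q=2$ and $H=\Sp_8$. By \eqref{eq:order6}, the minimal polynomial of $b$ on $k^8$ has degree at most $6$. So $b$ has an eigenspace of dimension at least $2$, and it contains a non-zero vector fixed by $r$. Hence $x$ has an eigenvalue which is a cube root of unity. But all eigenvalues of an element of order $17$ in $\Sp_8(2)$ have order $17$.
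\end{proof}

\subsection{Proof of Theorem \ref{t:Galois}}\label{ss:descent}
We use the descent argument of the rigidity method; see \cite[Chapter I]{MM}. Let $K$ be the field of $|\Gamma|$-th roots of unity. Let $\Pi$ be the \'etale fundamental group of $\mathbb{P}^1_K\setminus\{0,1,\infty\}$, and $\overline\Pi$ its geometric subgroup. The latter is free profinite on inertia generators $\gamma_0$ and $\gamma_1$, and $\gamma_\infty=(\gamma_0\gamma_1)^{-1}$ generates an inertia group at $\infty$. Define $\phi:\overline\Pi\to\Gamma$ by $\phi(\gamma_0)=r$ and $\phi(\gamma_1)=b$.

For $\gamma\in\Pi$, the element $\gamma\gamma_i\gamma^{-1}$ is conjugate in $\overline\Pi$ to $\gamma_i^{c(\gamma)}$, where $c$ is the cyclotomic character. By the choice of $K$, the pair
\[
\big(\phi(\gamma\gamma_0\gamma^{-1}),\ \phi(\gamma\gamma_1\gamma^{-1})\big)
\]
lies in $C\times D_s$ and has product conjugate to $x$ in $\cG$. By Lemma \ref{l:rational}, it is obtained from $(r,b)$ by conjugating with an element $\rho(\gamma)\in\overline{\cG}$. This element is unique by Theorem \ref{t:rigid}(ii). Hence $\rho:\Pi\to\overline{\cG}$ is a continuous homomorphism, and on $\overline\Pi$ it is the reduction of $\phi$. By Proposition \ref{p:generate}, $\rho(\overline\Pi)=\overline{\cG}$. Therefore $\overline{\cG}$ is regular over $K$.

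If $\overline{\cG}\neq S$, then $S$ has index $3$ and contains $r$. The fixed field of $S$ corresponds to a cyclic cubic cover of $\mathbb{P}^1_K$, unramified outside $1$ and $\infty$ and totally ramified there. This curve has genus $0$ and a rational point, so it is $\mathbb{P}^1_K$. Thus $S$ is regular over $K$ in all cases. The last assertion of the theorem follows because $\Qab$ is Hilbertian. \qed

\section{Examples}
The argument of \S\ref{ss:descent} only needs $r^{c(\gamma)}\in C$, $b^{c(\gamma)}\in D_s$, and $x^{c(\gamma)}$ conjugate to $x$. This often gives a much smaller field $K$.

\subsection{The case $S=E_7(q)$}
Here $r$ is an involution and $D_1$ is stable under all powers. The element $x$ has order $n=(q+1)(q^6-q^3+1)$ and is conjugate to $x^q$. So $E_7(q)$ is regular over the subfield of $\Q(\zeta_n)$ fixed by $\zeta_n\mapsto\zeta_n^q$, which has index $18$. For $q=2$, this is a sextic subfield of $\Q(\zeta_{171})$.

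\subsection{The case $S=F_4(2)$}
By \S\ref{sss:F4}, we have $b^6=1$ and $b^{-1}\in D_s$. The element $x$ has order $17$ and is conjugate to $x^2$. Since $2$ generates the squares modulo $17$, the construction is defined over $\Q(\sqrt{17})$.

\end{document}
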